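\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}

\title{Determination of a moving medium by optical measurements.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that light of one frequency, sent and received through an arbitrarily small window, determines a steady incompressible flow in three dimensions. The local Cauchy data of the Gordon equation determine the variable refraction index, the velocity and the domain, provided that the flow is slower than light in the medium and its normal velocity on the window is known. No change of variables is left undetermined. For the Maxwell equations we also allow faster flows and optical black holes, and we show that measurements in a small ball determine the medium up to the ergosphere. Both results extend to compressible flows with a known density law, under an explicit bound on the speed. The main step is a unique continuation theorem for the transformations that take one Gordon metric to another.
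\end{abstract}

\section{The formulation of the main theorems.}

A moving medium in a domain of $\R^3$ is given by a smooth refraction index $n(x)>1$ and a smooth velocity $w(x)$, $|w|<1$. The speed of light in the vacuum is $1$, and $x_0$ denotes the time. Light follows the Gordon metric (cf. [G])
\begin{equation}\label{1.1}
g=dx_0^2-|dx|^2-(1-n^{-2})\gamma^2(dx_0-w\cdot dx)^2,\qquad \gamma=(1-|w|^2)^{-1/2},
\end{equation}
and the scalar model of its propagation is the Gordon equation
\begin{equation}\label{1.2}
\sum_{j,l=0}^3\p_j\big(\sqrt{|\det g|}\,g^{jl}\p_lu\big)=0 .
\end{equation}
We call the flow subluminal at the points where
\begin{equation}\label{1.3}
n|w|<1 .
\end{equation}
These are the points where $\p_0$ is time-like. The set $n|w|=1$ is the ergosphere.

We consider flows that conserve mass:
\begin{equation}\label{1.4}
\operatorname{div}\big(R(n)\gamma w\big)=0 .
\end{equation}
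Here the density $R$ is a given smooth positive function of $n\in(1,\infty)$, the same for all media under comparison. The case $R=1$ is that of an incompressible fluid. Its refraction index may vary in an arbitrary way. For compressible fluids we also need
\begin{equation}\label{1.5}
n(n^2-1)R'(n)|w|^2<R(n).
\end{equation}
This always holds when $R=1$. For the Lorentz--Lorenz law $R=(n^2-1)/(n^2+2)$ it holds whenever $n|w|\le 1/\sqrt2$.

Let $\Omega\subset\R^3$ be bounded and connected, with smooth boundary and outward unit normal $\nu$. Let $\Gamma\subset\p\Omega$ be open and nonempty. Fix a frequency $k>0$ and consider the solutions $u=e^{-ikx_0}U(x)$ of (\ref{1.2}) with $U\in H^2(\Omega)$ and $U|_{\p\Omega}\in C_0^\infty(\Gamma)$. They vanish on the rest of the boundary, which may include obstacles. Put
$$
\mathcal NU=-e^{ikx_0}\sum_{j=1}^3\sum_{l=0}^3\sqrt{|\det g|}\,g^{jl}\nu_j\p_lu\Big|_\Gamma ,
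$$
and let $\mathcal C_k$ be the set of all pairs $(U|_\Gamma,\mathcal NU)$. Unless $k$ is a Dirichlet eigenfrequency, $\mathcal C_k$ is the graph of the Dirichlet-to-Neumann operator on $\Gamma$. A tilde will mark the objects that belong to a second medium.

\begin{theorem}\label{T1}
Let $\Gamma$ be a common open part of $\p\Omega$ and $\p\tilde\Omega$, with the same outward normal. Let $(n,w)$ and $(\tilde n,\tilde w)$ be smooth media in the closures of $\Omega$ and $\tilde\Omega$. Assume that both satisfy (\ref{1.3}) and (\ref{1.4}), that the first satisfies (\ref{1.5}), and that $w\cdot\nu=\tilde w\cdot\nu$ on $\Gamma$. If $\mathcal C_k=\tilde{\mathcal C}_k$ for one $k>0$, then
$$
\Omega=\tilde\Omega,\qquad n=\tilde n,\qquad w=\tilde w .
$$
\end{theorem}

The condition on $w\cdot\nu$ holds, for example, when $\Gamma$ is a window in an impermeable wall.

The inverse problem for (\ref{1.2}) was studied by Eskin, for slow flows in [E1] and for subluminal flows in [E2]. Theorem 2.1 of [E2] recovers the flow from time-dependent data on the whole outer boundary. It requires that $n$ be constant, and that the closed trajectories together with those joining boundary points be dense. We assume the conservation of mass instead. Example 3.1 shows that the condition on trajectories is not sufficient when $n$ varies. For a first order acoustic model of a moving fluid, uniqueness from several frequencies was proved in [AN].

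We use the recent solution of the anisotropic Calder\'on problem [O], in the form given in [CFKU]. It determines the operator up to a diffeomorphism, a conformal factor and a gauge transformation. These transformations change $n$ and $w$, and they can take one moving medium to a different one. Our contribution is Theorem \ref{T3}, which eliminates them.

Theorem \ref{T3} also applies when only the light cones are known. This allows us to treat the Maxwell equations. In a moving dielectric they have the form (cf. [G])
\begin{equation}\label{1.6}
dF=0,\qquad d\big(Y(n)*_gF\big)=d\pi .
\end{equation}
Here the 2-form $F$ is the electromagnetic field, $*_g$ is the Hodge operator of (\ref{1.1}), and the smooth compactly supported 2-form $\pi$ is the source. The admittance $Y$ is a given smooth positive function of $n$. For a nonmagnetic fluid $Y(n)=n$.

Let the medium fill $\R^3$. The light cones of $g$ lie inside those of the vacuum, so the planes $x_0=\mathrm{const}$ are Cauchy surfaces, whether or not (\ref{1.3}) holds. Denote by $F_\pi^+$ and $F^-_\pi$ the solutions of (\ref{1.6}) that vanish in the distant past and in the distant future, respectively.

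\begin{theorem}\label{T2}
Let two smooth media in $\R^3$ coincide and be subluminal in an open ball $O$. Let $D$ and $\tilde D$ be the components of $\{n|w|<1\}$ and $\{\tilde n|\tilde w|<1\}$ that contain $O$. Assume (\ref{1.4}) and (\ref{1.5}) for the first medium in $D$, and (\ref{1.4}) for the second medium in $\tilde D$. Suppose that $F^+_\pi=\tilde F^+_\pi$ in $\R\times O$ for all $\pi$ supported in $\R\times O$. Then
$$
D=\tilde D,\qquad n=\tilde n\ \text{ and }\ w=\tilde w\ \text{ in } D .
$$
\end{theorem}

Outside $D$ the medium may contain drains, black holes and white holes. For the scalar equation the ergosphere was previously determined up to a change of variables (cf. [E3]). Theorem \ref{T2} gives its actual position in space. For the Maxwell equations in a medium at rest see [KLS]. The proof of Theorem \ref{T2} does not use [O] or [CFKU].

We do not recover the medium between the ergosphere and an event horizon lying strictly inside it. For that problem in two space dimensions see [E4].

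\section{The rigidity of Gordon metrics.}

In this section all flows are subluminal. We write $e=|dx|^2$, and all products of 1-forms are symmetric. Put
\begin{equation}\label{2.1}
p=\frac{1-n^2|w|^2}{n^2-1}>0,\qquad A=\frac{w\cdot dx}{p},\qquad G=\frac p{1+p}\,(e+pA^2).
\end{equation}
Then $1+p=n^2\gamma^{-2}(n^2-1)^{-1}=n^2(p+|w|^2)$. Completing the square in (\ref{1.1}), we get
\begin{equation}\label{2.2}
g=\frac p{1+p}\Big((dx_0+A)^2-h\Big),\qquad h=(1+p^{-1})^2G .
\end{equation}
The matrix $G$ has the eigenvalue $n^{-2}$ on $w$ and the eigenvalue $p/(1+p)$ on $w^\perp$. Therefore
$$
\sqrt{\det G}=\frac{p}{(1+p)n},\qquad G^{-1}A=\frac{n^2w}{p},\qquad p^2|A|_G^2=n^2|w|^2 .
$$
So the Euclidean metric and the medium can be expressed through $G,A,p$:
\begin{equation}\label{2.3}
e=(1+p^{-1})G-pA^2,
\end{equation}
\begin{equation}\label{2.4}
n^2=1+p^{-1}-p|A|_G^2,\qquad w=\frac{1+p}{n}\sqrt{\det G}\;G^{-1}A .
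\end{equation}
The equation (\ref{1.4}) takes the invariant form
\begin{equation}\label{2.5}
\operatorname{div}_G\big(f(p,|A|^2_G)\,G^{-1}A\big)=0,\qquad f(p,s)=R(n)\sqrt{\frac{1+p}{n^2-1}},
\end{equation}
where $n^2=1+p^{-1}-ps$. Differentiating, we find at $s=|A|_G^2$
\begin{equation}\label{2.6}
f+2s\,\p_sf=\frac{f}{p(n^2-1)}\Big(1-n(n^2-1)\frac{R'(n)}{R(n)}|w|^2\Big).
\end{equation}
This is positive exactly when (\ref{1.5}) holds.

Consider now two media in open sets $\omega$ and $\tilde\omega$. Assume that both satisfy (\ref{1.4}) and that the first satisfies (\ref{1.5}). Let $\varphi:\omega\to\tilde\omega$ be a diffeomorphism, and put
$$
\hat p=\tilde p\circ\varphi,\qquad \hat A=\varphi^*\tilde A,\qquad \hat e=\varphi^*e .
$$
Suppose that
\begin{equation}\label{2.7}
\varphi^*\tilde G=c^4G,\qquad d\hat A=dA,
\end{equation}
where $c$ is a smooth positive function that satisfies either
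\begin{equation}\label{2.8}
\Delta_Gc=k^2\big((1+\hat p^{-1})^2c^5-(1+p^{-1})^2c\big)
\end{equation}
or
\begin{equation}\label{2.9}
(1+\hat p^{-1})\,c^2=1+p^{-1}.
\end{equation}
The first case will arise from the data at one frequency. The second case means that $\varphi^*\tilde h=h$. It arises when the two metrics have the same light cones after a change of variables.

\begin{theorem}\label{T3}
Under these assumptions, let $\omega$ be connected and let
\begin{equation}\label{2.10}
\hat A=A,\qquad \hat p=p,\qquad c=1
\end{equation}
in some nonempty open subset of $\omega$. Then (\ref{2.10}) holds in $\omega$. Moreover, $\varphi$ is a Euclidean isometry, and it takes $(n,w)$ to $(\tilde n,\tilde w)$.
\end{theorem}

We prove two propositions first. Locally $\hat A-A=da$ for a real function $a$. Put $b=\hat p-p$. Put $z=c-1$ in the case (\ref{2.8}), and $z=0$ in the case (\ref{2.9}). We write $|u|_j=\sum_{|\alpha|\le j}|\p^\alpha u(x)|$.

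\begin{pro}\label{P1}
Suppose (\ref{2.10}) holds at a point $x^0$. Then near $x^0$
\begin{equation}\label{2.11}
\begin{aligned}
|La|&\le C(|b|_1+|z|_1),\\
|\Delta_Gz|&\le C(|b|+|z|),\\
|\p^2b|&\le C(|b|_1+|a|_2+|z|_2).
\end{aligned}
\end{equation}
Here $\p^2b$ is the full Hessian, and $L$ is a second order elliptic operator with smooth real coefficients. If all the data are smooth up to a smooth boundary, $x^0$ may be a boundary point.
\end{pro}

{\bf Proof:} The second inequality is trivial in the case (\ref{2.9}). In the case (\ref{2.8}) it holds because the right hand side of (\ref{2.8}) vanishes when $\hat p=p$ and $c=1$.

To prove the first inequality, put
$$
X(x,A,p,c)=c^2f(p,c^{-4}|A|_G^2)\sqrt{\det G}\;G^{-1}A .
$$
By (\ref{2.5}) and (\ref{2.7}), both $X(x,A,p,1)$ and $X(x,\hat A,\hat p,c)$ have zero Euclidean divergence. In the case (\ref{2.9}) the function $c-1$ is a smooth multiple of $b$. Thus in both cases Taylor's formula gives
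$$
X(x,\hat A,\hat p,c)-X(x,A,p,1)=M\nabla a+bX_1+zX_2 ,
$$
with smooth vectors $X_1,X_2$ and a smooth symmetric matrix $M$. At $x^0$ we have
$$
M=\sqrt{\det G}\,\big(fG^{-1}+2\p_sf\;G^{-1}A\otimes G^{-1}A\big),
$$
which is positive definite by (\ref{2.6}). We take $La=\operatorname{div}(M\nabla a)$.

The third inequality comes from the flatness of $\hat e$. Subtracting the formulas (\ref{2.3}) for the two media, we get
\begin{equation}\label{2.12}
\hat e-e=bS+zS_1-\beta\,da,\qquad \beta=\hat p\,(A+\hat A),
\end{equation}
with smooth symmetric tensors $S,S_1$. In the case (\ref{2.8})
$$
S=-(p\hat p)^{-1}G-A^2,
$$
and this is negative definite everywhere. In the case (\ref{2.9}) we write (\ref{2.3}) as $e=\frac p{1+p}h-pA^2$ and obtain
$$
S=(1+p)^{-1}(1+\hat p)^{-1}h-A^2 .
$$
At $x^0$ this equals $p^{-2}G-A^2$, which is positive definite since $p^2|A|_G^2=n^2|w|^2<1$. So in both cases $S$ is invertible near $x^0$.

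For a symmetric tensor $E$ put
$$
\mathcal L(E)_{ijlm}=\p_j\p_lE_{im}+\p_i\p_mE_{jl}-\p_i\p_lE_{jm}-\p_j\p_mE_{il}.
$$
The curvature tensor of a metric $E$ is $\frac12\mathcal L(E)$ plus terms quadratic in $\p E$. Since $\hat e$ is flat and $e$ is constant, (\ref{2.12}) gives
\begin{equation}\label{2.13}
|\mathcal L(\hat e-e)|\le C|\p(\hat e-e)|\le C(|b|_1+|z|_1+|a|_2).
\end{equation}
The main point is that no third derivatives of $a$ occur on the left hand side. Indeed, $\mathcal L$ annihilates every tensor $\p_i\xi_j+\p_j\xi_i$, and
$$
\beta_i\p_ja+\beta_j\p_ia=\p_j(a\beta_i)+\p_i(a\beta_j)-a(\p_j\beta_i+\p_i\beta_j).
$$
Hence $|\mathcal L(\beta\,da)|\le C|a|_2$. With $H=\p^2b$ we now get from (\ref{2.12}) and (\ref{2.13})
$$
|H_{jl}S_{im}+H_{im}S_{jl}-H_{il}S_{jm}-H_{jm}S_{il}|\le C(|b|_1+|a|_2+|z|_2).
$$
Contract the tensor on the left with $S^{-1}$ in the indices $i,m$. In dimension three the result is $H+\operatorname{tr}(S^{-1}H)S$. A second contraction gives $4\operatorname{tr}(S^{-1}H)$. Therefore $H$ satisfies the same bound.
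\qed

\medskip
The system (\ref{2.11}) is coupled through second derivatives. To continue its solutions we combine an elliptic Carleman estimate with an estimate without loss for the Hessian. A similar combination is used for Einstein metrics (cf. [Bi]).

\begin{pro}\label{P2}
Let $a,b,z\in H^2$ satisfy (\ref{2.11}) almost everywhere near $x^0$. If they vanish on one side of a smooth surface through $x^0$, then they vanish near $x^0$.
\end{pro}

{\bf Proof:} Let the functions vanish for $\psi>0$, where $\psi(x^0)=0$ and $d\psi(x^0)\ne0$. Put $\phi=\exp\big(\lambda(\psi-|x-x^0|^2)\big)$ and
$$
N(u)=\sum_{|\alpha|\le2}\tau^{2-|\alpha|}\|e^{\tau\phi}\p^\alpha u\|_{L^2}.
$$
Fix $\lambda$ large. For $u\in H^2$ supported in a small neighborhood of $x^0$ and for large $\tau$, the classical Carleman estimate ([H1], Theorem 8.3.1) gives
\begin{equation}\label{2.14}
N(u)\le C\tau^{1/2}\|e^{\tau\phi}Pu\|_{L^2},\qquad P=L\ \text{ or }\ P=\Delta_G .
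\end{equation}
We may assume that $\p_1\phi$ is bounded below by a positive constant in this neighborhood. The identity $\tau\int\p_1\phi\,e^{2\tau\phi}u^2dx=-\int e^{2\tau\phi}u\,\p_1u\,dx$ gives $\tau\|e^{\tau\phi}u\|_{L^2}\le C\|e^{\tau\phi}\p u\|_{L^2}$. Using this twice, we get
\begin{equation}\label{2.15}
N(u)\le C\|e^{\tau\phi}\p^2u\|_{L^2}.
\end{equation}

Let $\chi$ be a cutoff function with small support, equal to $1$ near $x^0$. For some $\delta>0$ we have $\phi\le1-2\delta$ wherever the support of $d\chi$ meets the supports of $a,b,z$. Put $\rho=\tau^{1/2}e^{\tau(1-2\delta)}$. Then (\ref{2.11}), (\ref{2.14}) and (\ref{2.15}) imply
\begin{align*}
N(\chi a)+N(\chi z)&\le C\tau^{-1/2}\big(N(\chi b)+N(\chi z)\big)+C\rho,\\
N(\chi b)&\le C\tau^{-1}N(\chi b)+C\big(N(\chi a)+N(\chi z)\big)+C\rho .
\end{align*}
Hence $N(\chi a)+N(\chi b)+N(\chi z)\le C\rho$ for large $\tau$. Letting $\tau\to\infty$, we see that $a=b=z=0$ where $\chi=1$ and $\phi>1-\delta$.
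\qed

\medskip
{\bf Proof of Theorem \ref{T3}:} Let $W$ be the interior of the set where (\ref{2.10}) holds. If $W\ne\omega$, there is an open ball in $W$ with a boundary point $x^0\in\omega\setminus W$. By continuity (\ref{2.10}) holds at $x^0$. Near $x^0$ choose the primitive $a$ that vanishes in the ball. Propositions \ref{P1} and \ref{P2} show that $x^0\in W$, a contradiction.

Thus $W=\omega$, and (\ref{2.3}) gives $\varphi^*e=e$. Since $\omega$ is connected, $\varphi$ is the restriction of a Euclidean isometry. By (\ref{2.4}) and $w\cdot dx=pA$, it takes $(n,w)$ to $(\tilde n,\tilde w)$.
\qed

\section{The Gordon equation at a fixed frequency.}

By (\ref{2.2}), the function $e^{-ikx_0}U$ solves (\ref{1.2}) if and only if
\begin{equation}\label{3.1}
-\frac1{\sqrt{\det G}}\sum_{j,l=1}^3(\p_j+ikA_j)\Big(\sqrt{\det G}\,G^{jl}(\p_l+ikA_l)U\Big)+qU=0,
\end{equation}
where $q=-k^2(1+p^{-1})^2$. Let $\nu_G$ and $dS_G$ be the outward unit normal and the area element of $G$, and let $dS$ be the Euclidean area element. Then
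\begin{equation}\label{3.2}
\mathcal NU\,dS=\big(\p_{\nu_G}U+ikA(\nu_G)U\big)\,dS_G .
\end{equation}

We use the following theorem of C\^arstea, Feizmohammadi, Krupchyk and Uhlmann ([CFKU], Theorem 1.1 in dimension three). The case of the Laplace--Beltrami operator is due to [O].

\begin{theorem}\label{T4}
Consider two equations of the form (\ref{3.1}), with arbitrary smooth metrics, 1-forms and potentials, on compact connected 3-manifolds with a common nonempty open part $\Gamma$ of their smooth boundaries. Suppose that the $H^2$ solutions with Dirichlet data in $C_0^\infty(\Gamma)$ give the same set of pairs of Dirichlet data and densities (\ref{3.2}) on $\Gamma$. Then there are a diffeomorphism $\varphi$ between the manifolds and smooth functions $c>0$ and $\kappa\ne0$ such that
$$
\varphi^*\tilde G=c^4G,\qquad k\varphi^*\tilde A=kA-i\kappa^{-1}d\kappa,\qquad \tilde q\circ\varphi=c^{-5}(-\Delta_G+q)c .
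$$
On $\Gamma$ we have $\varphi(x)=x$, $c=\kappa=1$ and $\p_{\nu_G}c=0$.
\end{theorem}

{\bf Proof of Theorem \ref{T1}:} Theorem \ref{T4} gives (\ref{2.7}) and (\ref{2.8}) in $\overline\Omega$. Fix $x^0\in\Gamma$. Since $\kappa=1$ on $\Gamma$, the tangential part of $\hat A-A$ vanishes there. So near $x^0$ we can choose $a$ with $a=0$ on $\Gamma$. We know that $z$ and $dz$ vanish on $\Gamma$. We shall show that $b$, $da$ and $db$ vanish there too.

First, $\hat e=e$ on the vectors tangent to $\Gamma$, since $\varphi(x)=x$ on $\Gamma$. The identity (\ref{2.12}) does not require (\ref{2.10}), and it gives $bS=0$ on these vectors. As $S$ is negative definite, $b=0$ on $\Gamma$.

Next, let $A_\Gamma$ be the tangential part of $A$, and let $t=A(\nu_G)$. By (\ref{2.4}),
$$
(w\cdot\nu)\,dS=\frac{(1+p)\,t}{\sqrt{1+p^{-1}-p|A_\Gamma|_G^2-pt^2}}\;dS_G\qquad\text{on }\Gamma .
$$
The right hand side is strictly increasing in $t$. The same formula holds for the second medium with $\hat t=\hat A(\nu_G)$, and all its other terms are unchanged. Hence $\hat t=t$, that is, $da=0$ on $\Gamma$.

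Now (\ref{2.10}) holds on $\Gamma$ near $x^0$, and $\hat e=e$ there on all vectors. Therefore the second fundamental forms of $\Gamma$ in these two metrics differ, up to sign, by the tangential part of $\frac12\p_\nu(\hat e-e)$. The two forms are equal, because $\varphi$ is an isometry of $(\overline\Omega,\hat e)$ onto $(\overline{\tilde\Omega},e)$ that fixes $\Gamma$, and both domains lie on the same side of $\Gamma$. Since $da=0$ along $\Gamma$, the tangential part of $\p_\nu(\beta\,da)$ is zero. Thus (\ref{2.12}) gives $(\p_\nu b)S=0$ on tangent vectors, and $db=0$ on $\Gamma$.

It follows that the extensions of $a,b,z$ by zero across $\Gamma$ belong to $H^2$ near $x^0$. Extend the coefficients of $L$ and $\Delta_G$ smoothly. By Propositions \ref{P1} and \ref{P2}, $a=b=z=0$ near $x^0$. Theorem \ref{T3} now shows that $\varphi$ is a Euclidean isometry that takes the first medium to the second. It fixes $\Gamma$ pointwise and preserves its outward normal. Hence $\varphi$ is the identity.
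\qed

\medskip
{\bf Example 3.1} The condition (\ref{1.4}) cannot be omitted. Fix a number $p>0$ and a vector $V$ with $0<|V|<1$. Let $\theta\in C_0^\infty(\Omega)$ be nonnegative, nonzero and small in $C^1$. Put
$$
\varphi(x)=x+\theta(x)V,\qquad \sigma=\tfrac12(p+|V|^2),
$$
$$
w=V+\sigma\nabla\theta,\qquad \tilde w=V-\sigma\nabla(\theta\circ\varphi^{-1}).
$$
Define $n^2=(1+p)/(p+|w|^2)$, and similarly $\tilde n$. Both media are subluminal, and for both of them (\ref{2.1}) gives the constant $p$. We have
$$
A-\hat A=d\theta,\qquad p(A^2-\hat A^2)=d\theta\,(2V\cdot dx+|V|^2d\theta)=\hat e-e .
$$
By (\ref{2.1}) and (\ref{2.2}), the map $(x_0,x)\mapsto(x_0+\theta(x),\varphi(x))$ is an isometry of the two Gordon metrics. It is the identity near $\R\times\p\Omega$. So the two media have the same data on the whole boundary at all frequencies. Yet $w\ne\tilde w$, since otherwise $\theta\circ\varphi^{-1}=-\theta$. All trajectories of both flows start and end on $\p\Omega$. Hence Theorem 2.1 of [E2] does not extend to a variable refraction index under its own hypothesis on the flow.

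\medskip
{\bf Example 3.2} The condition on $w\cdot\nu$ cannot be omitted either. Let $n$ be constant, let $w=V$ and $\tilde w=-V$ be constant, and let $\Gamma$ lie in the plane $V\cdot x=0$. Multiplication by $e^{2ikV\cdot x/p}$ takes the solutions for $w$ to the solutions for $\tilde w$ and preserves the data on $\Gamma$. This is the gauge equivalence of gradient flows (cf. [E1]).

\section{The Maxwell equations and optical black holes.}

We prove Theorem \ref{T2} by enlarging the region where the two media coincide. A local version of the boundary control method (cf. [B], [E1], [KLS]) recovers the light cones slightly beyond this region. Theorem \ref{T3} then recovers the medium itself.

A solution of (\ref{1.6}) with $\pi=0$ will be called a free field. Its components satisfy a second order system with the scalar principal symbol $\sum g^{jl}\xi_j\xi_l$ and with coefficients independent of $x_0$. Where $\p_0$ is time-like, Tataru's theorem applies: a smooth solution that vanishes on one side of a noncharacteristic hypersurface vanishes near it ([T], [RZ], [H2]). The scalar Carleman estimate absorbs time-independent lower order couplings, so the theorem holds for such systems (cf. [EINT]). It has the following well known consequence, the time-like tube property (cf. [Bo]).

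\begin{pro}\label{P3}
Let $F$ be a distributional free field in an open set where $\p_0$ is time-like. Let $\ell_\lambda$, $0\le\lambda\le1$, be a smooth family of time-like curves in this set with common endpoints. If $F$ vanishes near $\ell_0$, then it vanishes near $\ell_1$.
\end{pro}

{\bf Proof:} Write the curves as $x=\xi_\lambda(x_0)$ and consider the closed tubes $|x-\xi_\lambda(x_0)|\le\delta$. For small $\delta$ their lateral boundaries are ruled by time-like curves, so they are noncharacteristic. Also $F$ vanishes near the first tube, and hence near the common ends of all tubes. Mollification in $x_0$ makes $F$ smooth, because $\xi_0\ne0$ on the characteristic set. So it suffices to treat smooth $F$. If some tube meets the support of $F$, the first such tube meets it only on the lateral boundary. This contradicts Tataru's theorem.
\qed

\medskip
In a convex normal neighborhood any two time-like curves with common endpoints can be joined by such a family. Thus a free field that vanishes near a short time-like curve vanishes in its {\it diamond}. This is the intersection of the open future of the first endpoint with the open past of the last.

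We need two integral identities. Put $\langle F,\pi\rangle=\int_{\R^4}F\wedge\pi$. The forms $F^+_\pi$ and $Y*_gF^-_{\pi'}-\pi'$ are closed. The second is supported in a backward cone, and the first has a primitive supported in a forward cone. So their product has integral zero. The same argument applies with the roles reversed, and we get
\begin{equation}\label{4.1}
\langle F^+_\pi,\pi'\rangle=\int Y\,F^+_\pi\wedge*_gF^-_{\pi'}=\langle F^-_{\pi'},\pi\rangle .
\end{equation}
Let $\iota$ be the contraction with $\p_0$, and put
$$
\Theta=Y\big(\iota F\wedge*_gF'-\iota(*_gF)\wedge F'\big).
$$
If $F$ is free and $F'$ solves (\ref{1.6}), then $d\Theta=-\iota F\wedge d\pi$. Up to a fixed sign, the integral of $\Theta$ over a plane $x_0=\mathrm{const}$ is the energy product
$$
(F,F')=\int({\bf E}\cdot{\bf D}'+{\bf H}\cdot{\bf B}')\,dx .
$$
For free fields with compact spatial support it does not depend on $x_0$. Its integrand is symmetric, and it is positive definite where $\p_0$ is time-like. The field $K\pi=F^+_\pi-F^-_\pi$ is free. Integrating $d\Theta$ with $F'=F^+_\pi$, and orienting $\R^4$ suitably, we obtain for free $F$
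\begin{equation}\label{4.2}
(F,K\pi)=\langle\p_0F,\pi\rangle .
\end{equation}

\begin{pro}\label{P4}
Let two media coincide and be subluminal on the closure of a ball $B$. Let $K\pi=\tilde K\pi$ in $\R\times B$ for all $\pi$ supported in $\R\times B$. Then near any point $x^0\in\p B$ there is a smooth change of variables
$$
\Phi(x_0,x)=(x_0-a(x),\varphi(x)),
$$
equal to the identity for $x\in B$, such that $\Phi^*\tilde g$ is conformal to $g$.
\end{pro}

{\bf Proof:} We may replace $B$ by a ball of arbitrarily small radius $r$, tangent to it from the inside at $x^0$. All the points, curves and supports below lie within $O(r)$ of $(0,x^0)$. So they lie in a neighborhood that is convex normal for both metrics and in which both flows are subluminal.

Let $d(x,y)$ be the time that light takes from $x$ to $y$. It is continuous, and smooth for $x\ne y$. Choose $\Lambda\ge1$, independent of $r$, such that curves of speed less than $1/\Lambda$ are time-like for both metrics. Then
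$$
|x-y|\le d(x,y)\le\Lambda|x-y|,
$$
and the same holds for $\tilde d$. The spatial projections of light rays have bounded curvature. Hence for small $r$ a ray joining two points of $\overline B$ stays in $\overline B$, and
\begin{equation}\label{4.3}
d=\tilde d\quad\text{on }\overline B\times\overline B .
\end{equation}

{\it Step 1. An isometry between the fields.} Put $T=3\Lambda r$ and
$$
Q_0=(-T,T)\times B,\qquad Q=\{|x_0|<T,\ |x-x^0|<T\}.
$$
We consider fields in the slab $|x_0|\le T$. If $\pi$ is supported in $Q$, then $K\pi$ is supported in the cylinder $Q_1=\{|x_0|\le T,\ |x-x^0|\le3T\}$. There the energy norm is equivalent to the $L^2$ norm on each time slice. For an open set $\mathcal O\subset Q$, let $\mathcal H(\mathcal O)$ be the closure in this norm of the fields $K\pi$ with $\pi$ supported in $\mathcal O$. The elements of $\mathcal H(Q)$ are free fields, and they satisfy (\ref{4.2}) for $\pi$ supported in $Q$.

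By the hypothesis and (\ref{4.2}), the map $K\pi\mapsto\tilde K\pi$ extends to an isometry $I:\mathcal H(Q_0)\to\tilde{\mathcal H}(Q_0)$. For $\mathcal O\subset Q_0$ we have
\begin{equation}\label{4.4}
I\mathcal H(\mathcal O)=\tilde{\mathcal H}(\mathcal O),\qquad \p_0IF=\p_0F\ \text{ in }Q_0 .
\end{equation}

{\it Step 2. The image of a field emitted near one point.} Let $Z$ be the closed ball of radius $r/(8\Lambda)$ concentric with $B$. Fix $x$ with $|x-x^0|\le r/4$. For $y,y'\in Z$ and $|\sigma|\le r/4$, let $\ell_\sigma$ be the segment from
$$
(-d(y,x)-\sigma,\ y)\qquad\text{to}\qquad(d(x,y')+\sigma,\ y').
$$
It lies in $Q_0$. Its speed is at most $1/(2\Lambda)$, so it is time-like.

Let $0<\e<r/4$. Take $\pi$ supported so close to $(0,x)$ that, for all $y,y'$, its support lies in the diamond of $\ell_\e$ and is not causally related to any point of $\ell_{-\e}$. We can arrange that $F=K\pi\ne0$. Indeed, a nonzero free field whose Cauchy data are supported close to $x$ cannot be static, by Proposition \ref{P3}. By (\ref{4.2}) it is not orthogonal to all such $K\pi$.

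Let $\mathcal O\subset Q_0$ be any neighborhood of $\ell_\e$. If $F'\in\mathcal H(Q)$ is orthogonal to $\mathcal H(\mathcal O)$, then $\p_0F'=0$ in $\mathcal O$. Hence $\p_0F'=0$ in the diamond of $\ell_\e$, and $(F',F)=0$. Thus $F\in\mathcal H(\mathcal O)$, and $\tilde F=IF\in\tilde{\mathcal H}(\mathcal O)$. Since $\mathcal O$ is arbitrary, $\tilde F$ is supported in the union of the causal future and the causal past of $\ell_\e$ for the metric $\tilde g$.

On the other hand, $F=0$ near $\ell_{-\e}$. By (\ref{4.4}) and Proposition \ref{P3}, $\p_0\tilde F=0$ in the diamond of $\ell_{-\e}$ for the metric $\tilde g$.

For $(s,\xi)\in Q_1$ put
$$
\alpha_y=s-\tilde d(y,\xi)+d(y,x),\qquad \beta_y=s+\tilde d(\xi,y)-d(x,y).
$$
Let $\Sigma_\e$ be the compact set of the points of $Q_1$ at which, for all $y,y'\in Z$,
\begin{equation}\label{4.5}
(\alpha_y\ge-\e\ \text{ or }\ \beta_{y'}\le\e)\quad\text{and}\quad(\alpha_y\le\e\ \text{ or }\ \beta_{y'}\ge-\e).
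\end{equation}
We have shown that $\p_0\tilde F$ is supported in $\Sigma_\e$. Note that $\p_0\tilde F\ne0$. Otherwise, by (\ref{4.2}), the nonzero element $\tilde F$ of $\tilde{\mathcal H}(Q_0)$ would be orthogonal to this space.

{\it Step 3. The corresponding point.} As $\e\to0$ the sets $\Sigma_\e$ decrease to the set $\Sigma_0$ given by (\ref{4.5}) with $\e=0$. It is the union of the four sets
$$
\Sigma^\pm=\{\pm\alpha_y\ge0\text{ and }\pm\beta_y\ge0\text{ for all }y\in Z\},
$$
$$
\Sigma^\alpha=\{\alpha_y=0\text{ for all }y\in Z\},\qquad \Sigma^\beta=\{\beta_y=0\text{ for all }y\in Z\}.
$$
The set $\Sigma^\beta$ contains at most one point. Indeed, the future light cones of two of its points would coincide over $Z$. Then all their generators over $Z$ would pass through both vertices. But only one geodesic passes through two distinct points of a convex normal neighborhood. In the same way $\Sigma^\alpha$ contains at most one point.

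We claim that $\Sigma^+\cap\Sigma^-\ne\emptyset$. On the bottom of $Q_1$ we have $\alpha_y<0$, and on its top we have $\beta_y>0$. Suppose that the claim fails. Then $\Sigma_0$ is the union of the disjoint compact sets
$$
\Sigma^+\cup(\Sigma^\alpha\setminus\Sigma^-)\qquad\text{and}\qquad\Sigma^-\cup(\Sigma^\beta\setminus\Sigma^+).
$$
The first does not meet the bottom, and the second does not meet the top. For small $\e$ the set $\Sigma_\e$ splits in the same way. Then $\p_0\tilde F$ is a sum of two free fields, one vanishing near $x_0=-T$ and the other near $x_0=T$. Both are zero by uniqueness for the Cauchy problem. This contradicts $\p_0\tilde F\ne0$ and proves the claim.

Hence $\Sigma^\beta$ consists of exactly one point. We denote it by $(-a(x),\varphi(x))$. It depends continuously on $x$, by its uniqueness and the compactness of $Q_1$. By (\ref{4.3}) it equals $(0,x)$ when $x\in\overline B$.

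{\it Step 4. The map $\Phi$ is smooth and conformal.} We use the arrival times as coordinates (cf. [KLU]). Put $t_y=x_0+d(x,y)$ and $\tilde t_y=x_0+\tilde d(x,y)$. By construction
\begin{equation}\label{4.6}
\tilde t_y\circ\Phi=t_y,\qquad y\in Z .
\end{equation}
The covectors $dt_y$ are null. As $y$ varies in the interior of $Z$, their directions fill an open part of the dual light cone. So four of them are linearly independent at $(0,x^0)$. By (\ref{4.3}), $d\tilde t_y=dt_y$ at this point. Thus the four functions $t_y$ and the corresponding $\tilde t_y$ are local coordinates, and (\ref{4.6}) shows that $\Phi$ is a smooth change of variables. At each point the dual quadratic forms of $g$ and $\Phi^*\tilde g$ vanish on a common open part of the light cone. Hence they are proportional.
\qed

\medskip
{\bf Proof of Theorem \ref{T2}:} Let $W$ be the largest connected open set, $O\subset W\subset D$, in which the two media coincide. Clearly $W\subset\tilde D$.

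A free field in $\R\times W$ that vanishes in $\R\times O$ is zero. To see this, apply Proposition \ref{P3} to curves that go slowly from $O$ along a path in $W$ and return along the same path. Therefore $F^+_\pi=\tilde F^+_\pi$ in $\R\times W$ when $\pi$ is supported in $\R\times O$. Now let $\pi'$ be supported in $\R\times W$. By (\ref{4.1}), $F^-_{\pi'}=\tilde F^-_{\pi'}$ in $\R\times O$, and hence in $\R\times W$. Using (\ref{4.1}) again, we get $F^+_{\pi'}=\tilde F^+_{\pi'}$ in $\R\times W$. Thus $K\pi'=\tilde K\pi'$ there.

Suppose that $W\ne D$. Choose an open ball $B\subset W$ with $\overline B\subset D$ and with a boundary point $x^0\notin W$. The media coincide on $\overline B$, so $x^0\in D\cap\tilde D$. Take the map $\Phi$ of Proposition \ref{P4}. By (\ref{2.2}) the forms
$$
(dx_0-da+\hat A)^2-\varphi^*\tilde h\qquad\text{and}\qquad(dx_0+A)^2-h
$$
are proportional. Their coefficients of $dx_0^2$ are equal, so the forms are equal. This gives $\hat A=A+da$ and $\varphi^*\tilde h=h$, that is, (\ref{2.7}) and (\ref{2.9}). Moreover, (\ref{2.10}) holds in $B$. Apply Theorem \ref{T3} in a small ball about $x^0$. The resulting Euclidean isometry is the identity in $B$, and hence everywhere. So the two media coincide near $x^0$, which contradicts $x^0\notin W$.

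Thus $W=D$ and $D\subset\tilde D$. On $\p D$ we have $\tilde n|\tilde w|=n|w|=1$ by continuity. So the connected set $\tilde D$ does not meet $\p D$, and $\tilde D=D$.
\qed

\medskip
{\bf Example 4.1} Let $R=1$, let $n$ be constant, and let $\gamma w=-m\,x/|x|^3$, $m>0$, outside a small neighborhood of a drain at the origin. Continue $w$ smoothly into this neighborhood, keeping $|w|<1$. The ergosphere $|x|^2=m\sqrt{n^2-1}$ bounds a black hole (cf. [E2], Theorem 3.2). We may add to $\gamma w$ any smooth divergence free field and replace $n$ by any smooth function $n(x)>1$. Theorem \ref{T2} applies to all these media, without any symmetry. Whenever a component of $\p D$ is the boundary of a black or white hole, measurements in any small ball of $D$ determine its position.

\end{document}
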